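\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent\textbf{#1}\par\nopagebreak\vspace{3mm}}

\begin{document}

\title{Exact measures for linear operators without Bernoulli models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Hilbert space operators that have an exact invariant measure with full support, but no non-trivial invariant measure which is a factor of a Bernoulli shift or of a Gaussian system. No other system can replace the Bernoulli shift: our examples form a continuum, and any given system maps non-trivially into only countably many of them. The exact measures have finite moments of all orders less than one, which is sharp. In fact, an ergodic system serves as a model for all Banach space operators with an integrable Kolmogorov measure of full support if and only if it has positive entropy.
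\end{abstract}

\section{Introduction}

An operator $T$ on a separable Banach space $X$ is \emph{frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density. By Birkhoff's theorem, this happens whenever $T$ has an ergodic invariant Borel probability measure with full support. General references are \cite{BM09,GEP}.

In this paper we study where such measures can come from. A \emph{system} $(Z,\zeta,\tau)$ is an invertible measure-preserving transformation of a standard probability space; by passing to natural extensions, nothing is lost in assuming invertibility. A measurable map $\Phi:Z\to X$ is \emph{equivariant} for $T$ if
$$
\Phi\circ\tau=T\Phi\qquad \zeta\mbox{-almost everywhere}.
$$
The law of $\Phi$ is then $T$-invariant. If $\Phi$ can be chosen so that its law has full support, we call the system a \emph{model} for $T$.

A $T$-invariant probability measure $\mu$ is \emph{Bernoulli} if it is the law of an equivariant map defined on a Bernoulli shift, with any standard base. It is \emph{Kolmogorov} if its natural extension $(Z,\zeta,\tau)$ has a sub-$\sigma$-algebra $\mathfrak F$ such that the sequence $(\tau^n\mathfrak F)_{n\in\Z}$ increases, generates, and has trivial intersection. It is \emph{exact} if $\bigcap_{n\ge0}T^{-n}\mathfrak B(X)$ is $\mu$-trivial. Bernoulli measures and exact measures are Kolmogorov, and Kolmogorov measures are strongly mixing \cite{Gl,Wa}. We say that $\mu$ is \emph{integrable} if $\int\|x\|\,d\mu<\infty$. A \emph{Gaussian system} is the shift on $(\R^\N)^\Z$ with a centred stationary Gaussian measure, ergodic or not. Every Bernoulli shift is a factor of a Gaussian system.

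There are two general methods for producing mixing measures. The first goes back to Flytzanis \cite{Fl} and was developed by Bayart and Grivaux \cite{BG} and by Bayart and Matheron \cite{BM}. It builds Gaussian measures from unimodular eigenvectors. The second is due to Murillo-Arcila and Peris \cite{MP}, who proved that a Bernoulli shift is a model for any operator satisfying the Frequent Hypercyclicity Criterion, and who obtained exact measures for chaotic unilateral shifts. Later Glasner and Weiss \cite{GW} found \emph{universal} operators, which realize every aperiodic ergodic system by an invariant measure with full support, and Grivaux \cite{Gr} showed that many classical operators are universal. For operators, with measures of full support understood, we therefore have
$$
\mbox{universal}\ \Rightarrow\ \mbox{Bernoulli}\ \Rightarrow\ \mbox{Kolmogorov}\ \Rightarrow\ \mbox{strongly mixing}.
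$$
For weighted shifts on $\ell^p$ all these properties coincide \cite{BR,Gr}. Recently Zhao \cite{Zh}, continuing work of Steenbeck cited there, constructed ergodic Hilbert space operators without eigenvalues, as well as shifts with universality properties and no unimodular eigenvalues. Those examples show the limits of the first method.

We prove that both methods can fail simultaneously, and that the first two implications above are strict. For abstract systems, the difference between the Kolmogorov and the Bernoulli properties is a theorem of Ornstein \cite{Or73}. Representing his example by an operator does not settle the linear problem. An operator has many more invariant measures than the one we start with, since equivariant maps can be added, rescaled and conditioned, and all of these measures have to be controlled.

Theorem~\ref{main} gives exact operators on Hilbert space with no non-trivial Bernoulli measure, and shows that no countable family of systems provides models for all exact operators. Theorem~\ref{integrable} shows that the obstruction disappears exactly at the first moment, and determines the systems which are always models in that case. It also yields a Bernoulli operator which is not universal. We know of no earlier examples for either separation.

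All spaces are over $\K=\R$ or $\mathbb C$, and $\N=\{1,2,\dots\}$.

\section{Exact operators without Bernoulli measures}

Let $V$ be a rooted tree in which each vertex has finitely many children, and let $\nu:V\to\,]0,\infty[$. The Hilbert space $\ell^2(V,\nu)$ has norm $\|x\|^2=\sum_{e\in V}\nu(e)|x(e)|^2$. The \emph{backward shift} on it is given by
$$
(Tx)(e)=\sum_{e'\ \mathrm{child\ of}\ e}x(e');
$$
see \cite{GEPa}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{norm}
\|T\|^2\le\sup_{e\in V}\sum_{e'\ \mathrm{child\ of}\ e}\frac{\nu(e)}{\nu(e')}.
\end{equation}

Our weights come from the following lemma. We write $\Z_P=\Z/P\Z$ and, for $y=(v,u)\in\{1,\dots,S\}\times\Z_P$, we put $y+n=(v,u+n)$.

\begin{lemma}\label{weights}
Let $0<r<q<1$. There is $B\ge1$ with the following property. For each $S\in\N$ and all sufficiently large $P$, there is a function $w\ge0$ on $Y=\{1,\dots,S\}\times\Z_P$ such that
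\begin{itemize}
\item[(i)] $\frac1P\sum_{u\in\Z_P}w(v,u)^r\le1$ for every $v$, and
\item[(ii)] if $M:Y\to[0,\infty[$ satisfies $\max_yM(y)w(y+n)\le1$ for at least $P/2$ values of $n\in\Z_P$, then $\sum_yM(y)^q\le B$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s$ with $1/q<s<1/r$, and let $\kappa=(1-sr)/2$. We claim that, if $P$ is large, for each $1\le j\le SP$ there is a set $D_j\subset Y$ such that
\begin{itemize}
\item each row $\{v\}\times\Z_P$ contains at most $5j^{\kappa-1}P$ points of $D_j$;
\item if $O\subset Y$ and $|O|=j$, then $O+n$ misses $D_j$ for fewer than $P/2$ values of $n$.
\end{itemize}
For $j\le4$ we take $D_j=Y$.

Let $4<j\le P^{1/5}$. Put each point in $D_j$ independently with probability $4/j$, and let $f=\one_{D_j}-4/j$. Consider the averages
$$
\frac1P\sum_nf(y+n),\qquad \frac1P\sum_nf(y+n)f(y'+n)\qquad(y,y'\in Y).
$$
Their means are $0$, except for the second one when $y=y'$, whose mean is at most $4/j$. Each average depends on at most $2P$ independent choices, and altering one choice changes it by at most $2/P$. By the bounded differences inequality \cite{McD}, it exceeds its mean by $j^{-2}$ with probability at most $\exp(-Pj^{-4}/4)\le\exp(-P^{1/5}/4)$. For large $P$ we can thus choose $D_j$ so that this happens for none of them. Then each row contains at most $5P/j$ points of $D_j$, and
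$$
\frac1P\sum_n\Big(\sum_{y\in O}f(y+n)\Big)^2\le5\qquad\mbox{if }|O|=j.
$$
The square equals $16$ when $O+n$ misses $D_j$, so there are at most $5P/16$ such $n$.

Let $j>P^{1/5}$. Here we use random sets with small Fourier coefficients, as in \cite{AR}. Put $d=\lceil32SP\log P/j\rceil$ and $\lambda=(j/(4SP))^{1/2}$, and take $x_1,\dots,x_d$ independent and uniform in $\Z_P$. If $\chi$ is a non-trivial character, Hoeffding's inequality gives
$$
\PP\Big(\Big|\frac1d\sum_i\chi(x_i)\Big|\ge\lambda\Big)\le4e^{-d\lambda^2/4}\le4P^{-2}.
$$
We fix points for which all these averages are smaller than $\lambda$, and set $D_j=\{1,\dots,S\}\times\{x_1,\dots,x_d\}$. For large $P$ we have $d/P\le33S\log P/j\le j^{\kappa-1}$. If $|O|=j$, some row of $O$ is a set $U\subset\Z_P$ of density $\alpha\ge j/(SP)$. Suppose that the set $G$ of those $n$ for which $O+n$ misses $D_j$ has density $\beta\ge1/2$. The normalized convolution $\one_U*\one_G$ vanishes at each $x_i$. By Fourier expansion, the Cauchy--Schwarz inequality and Parseval's identity,
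$$
0=\frac1d\sum_i(\one_U*\one_G)(x_i)\ge\alpha\beta-\lambda\sqrt{\alpha\beta}>0.
$$
This contradiction proves the claim.

Let $J=\{1,2,4,\dots\}\cap[1,SP]$ and $w=c\sum_{j\in J}j^s\one_{D_j}$. The averages in (i) are at most $5c^r\sum_{j\in J}j^{-\kappa}$, so (i) holds for some $c=c(r,q)>0$. Given $M$ as in (ii), let $M_1\ge M_2\ge\cdots$ be its values. Applying the claim to the $j$ points where $M$ is largest, we get $cj^sM_j\le1$ for $j\in J$. Hence
$$
\sum_yM(y)^q\le\sum_{j\in J}jM_j^q\le c^{-q}\sum_{i\ge0}2^{i(1-sq)},
$$
and the right-hand side is finite and depends only on $r$ and $q$.
\end{proof}

The main construction uses an infinite tower of clocks. Each clock is reset at rare random times, and its speed is set by the reading of the clock above it. The resets make the tower exact. On the other hand, two clocks which often show the same reading must run at the same speed, so agreement between two towers propagates upwards. Lemma~\ref{weights} allows us to transfer this rigidity to \emph{every} equivariant map.

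Propagating agreement through the levels of a hierarchy, and indexing the examples by sequences of zeros and ones, are ideas of Ornstein \cite{Or73} and Ornstein and Shields \cite{OS}. The use of hypercontractivity to compare a process with a slightly perturbed copy comes from Tsirelson \cite{Ts}.

\begin{theorem}\label{main}
There are bounded backward shifts $T_\theta$ on spaces $\ell^2(V_\theta,\nu_\theta)$, indexed by $\theta\in\{0,1\}^\N$, such that:
\begin{itemize}
\item[(i)] each $T_\theta$ has an exact invariant Borel probability measure $\mu_\theta$ with full support, and $\int\|x\|^r\,d\mu_\theta<\infty$ for all $0<r<1$;
\item[(ii)] every equivariant map for $T_\theta$ defined on a Gaussian system, in particular on a Bernoulli shift, vanishes almost everywhere;
\item[(iii)] any given system admits a non-zero equivariant map for at most countably many of the operators $T_\theta$.
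\end{itemize}
\end{theorem}

\begin{proof}
We first fix parameters, none of which depends on $\theta$. For $k\in\N$ let $r_k=1-\frac1{k+1}$ and $q_k=1-\frac1{k+2}$, and let $B_k$ be the corresponding constant in Lemma~\ref{weights}. We put
$$
b_k=4^kB_k,\qquad \delta_k=\Big(2^k\prod_{j=1}^k2^jb_j\Big)^{-(k+2)!},
$$
and we choose integers $p_k\ge3$ such that
\begin{equation}\label{pk}
\delta_k^{-2}\,b_k^2\,(3/p_k)^{1-q_k}\le2^{-k}.
\end{equation}
Let $S_k=2p_{k+1}$. We choose inductively primes $P_k>\max(p_k,S_k)$ for which Lemma~\ref{weights} provides a function $w_k$ on $Y_k=\{1,\dots,S_k\}\times\Z_{P_k}$, with exponents $r_k$ and $q_k$. By taking them large enough we also ensure that
$$
R_k:=|Y_1|\cdots|Y_k|\le2^{P_k-k}
$$
and that
\begin{equation}\label{Pk}
\frac1{P_{k+1}^2}+\frac{p_{k+1}S_{k+1}}{P_{k+1}}\le\frac1{2P_k^2},\qquad
2^{P_{k+1}-1}\ge4^{3P_k}\max(1,\|w_k\|_\infty^2).
\end{equation}
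In particular $P_{k+1}>3P_k$.

The \emph{speed} of $y=(v,u)\in Y_k$ is $v$, and its \emph{reading} is
$$
g_k(y)=1+\lfloor p_k\{vu/P_k\}\rfloor\in\{1,\dots,p_k\},
$$
where braces denote the fractional part. If $y=(v,u)$ and $y'=(v',u')$ have different speeds, then $t\mapsto v(u+t)$ and $t\mapsto v(u+t)-v'(u'+t)$ are bijections of $\Z_{P_k}$. Hence, for every $c$,
\begin{equation}\label{count}
\begin{split}
|\{t\in\Z_{P_k}\ ;\ g_k(y+t)=c\}|&\le3P_k/p_k,\\
|\{t\in\Z_{P_k}\ ;\ g_k(y+t)=g_k(y'+t)\}|&\le3P_k/p_k.
\end{split}
\end{equation}

\step{1.-The operator $T_\theta$.}

Fix $\theta$. A \emph{chain} of length $k$ is a sequence $a=(y_1,\dots,y_k)$, with $y_j=(v_j,u_j)\in Y_j$, such that
$$
v_j=2g_{j+1}(y_{j+1})-\theta_j\quad(j<k),\qquad v_k\equiv\theta_k\pmod 2.
$$
Let $A_k$ be the set of these chains, and let $A_0$ consist of the empty chain. Put $k(m)=0$ for $0\le m<P_1$, and $k(m)=k$ for $P_k\le m<P_{k+1}$. The vertices of $V_\theta$ are the pairs $(m,a)$ with $m\ge0$ and $a\in A_{k(m)}$. The parent of $(m+1,a)$ is $(m,a')$, where $a'$ is the initial segment of $a$ of length $k(m)$.

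We define $\nu=\nu_\theta$ by $\nu(m,a)=2^{-m}$ if $k(m)=0$, and by
\begin{equation}\label{nu}
\nu(m,a)=2^{-m}R_k+\frac{4^{-k}}{P_k}\sum_{i=P_k}^{\min(m,3P_k-1)}4^{i-m}\,w_k(y_k-i)^2
\end{equation}
if $k(m)=k\ge1$ and $a=(y_1,\dots,y_k)$.

If $k(m+1)=k(m)$, then $(m,a)$ has a single child, whose weight is at least $\nu(m,a)/4$. If $m+1=P_{k+1}$, then $\nu(m,a)\le2^{1-m}R_k$ by \eqref{Pk}, where $R_0=1$. In this case there are at most $|Y_{k+1}|$ children, each of weight at least $2^{-m-1}R_{k+1}$. By \eqref{norm}, the backward shift $T_\theta$ on $H=\ell^2(V_\theta,\nu)$ has norm at most $2$.

\step{2.-The tower of clocks.}

Let $u_k=(u_k(n))_{n\ge0}$, $k\in\N$, be independent stationary Markov chains on $\Z_{P_k}$. At each step $u_k$ increases by $1$ with probability $1-P_k^{-2}$, and otherwise it is reset to a uniformly chosen point. We want a stationary process $y(n)=(y_k(n))_{k\in\N}$, with $y_k(n)=(v_k(n),u_k(n))$ and readings $c_k(n)=g_k(y_k(n))$, such that for every $k$:
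\begin{itemize}
\item[(a)] $v_k(n)=2c_{k+1}(n)-\theta_k$ for all $n$;
\item[(b)] $(u_1,\dots,u_k)$ is independent of $\mathfrak G_k:=\sigma(y_j(n)\ ;\ j>k,\ n\ge0)$;
\item[(c)] $\PP(c_{k+1}(1)\ne c_{k+1}(0))\le P_k^{-2}$, and so $\PP(y_k(1)\ne y_k(0)+1)\le2P_k^{-2}$.
\end{itemize}

Given $K$, set $v_k(n)=2-\theta_k$ for $k\ge K$, and define $v_{K-1},\dots,v_1$ by (a). This process is stationary and satisfies (a) and (b) for $k<K$. Since $v_k(0)u_k(0)$ is uniform conditionally on $v_k(0)$, the probability that $g_k(y_k(0)+1)\ne g_k(y_k(0))$ is at most $p_kS_k/P_k$. Thus $d_k=\PP(c_k(1)\ne c_k(0))$ satisfies
$$
d_k\le P_k^{-2}+p_kS_k/P_k+d_{k+1}\qquad(k\le K),
$$
with the last term omitted for $k=K$. By \eqref{Pk}, (c) holds for $k<K$. Any weak limit point of these laws as $K\to\infty$, on the compact space of sequences in $\prod_kY_k$, is the law of a process with the required properties.

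By (a) and (b), $v_k(n)u_k(n)$ is uniform conditionally on $\mathfrak G_k$ and $u_1,\dots,u_{k-1}$. Therefore
\begin{equation}\label{indep}
(u_1,\dots,u_{k-1},c_k(n))\mbox{ is independent of }\mathfrak G_k,
\end{equation}
and $c_k(n)$ takes each of its $p_k$ values with positive probability. Using (a) and (b) again, $(y_1(n),\dots,y_k(n))$ equals any given chain in $A_k$ with positive probability.

We claim that $(y(n))_{n\ge0}$ has trivial tail. Let $A$ be a tail event, and let $E$ depend on finitely many variables $y_j(i)$, all with $i\le l$. For large $k$, the indicator of $E$ is a function of $(u_j(i))_{j<k,\,i\le l}$ and $(c_k(i))_{i\le l}$. Let $E_k$ be the event obtained on replacing every $c_k(i)$ by $c_k(0)$ in this function. By (c), $\PP(E\triangle E_k)\le lP_{k-1}^{-2}$.

The event $E_k$ is determined by $u_1,\dots,u_k$ and by the $\mathfrak G_k$-measurable variable $v_k(0)$. The finite Markov chain $(u_1,\dots,u_k)$ is irreducible and aperiodic, so it has trivial tail. By (b) and \eqref{indep},
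$$
\PP\big(E_k\mid\mathfrak G_k\vee\sigma(u_j(i)\ ;\ j\le k,\ i\ge n)\big)\longrightarrow\PP(E_k\mid\mathfrak G_k)=\PP(E_k)
$$
in $L^1$ as $n\to\infty$. By (a), all the $\sigma$-algebras on the left contain $A$. Hence $A$ is independent of $E_k$ and, letting $k\to\infty$, of $E$. It follows that $\PP(A)\in\{0,1\}$.

\step{3.-The exact measure $\mu_\theta$.}

Let $(\gamma_m)_{m\ge0}$ be independent standard Gaussian variables in $\K$, independent of the clocks. We define a random function $x$ on $V_\theta$ by
$$
x(m,a)=\gamma_m\ \mbox{ if }a=(y_1(m),\dots,y_{k(m)}(m)),\qquad x(m,a)=0\ \mbox{ otherwise}.
$$
Applying the backward shift to $x$ amounts to shifting the process $(y(m),\gamma_m)_{m\ge0}$. By \eqref{nu},
$$
\|x\|^2\le\xi^2+\sum_{k\ge1}\sum_{n\ge0}4^{-k-n}\xi_{k,n}^2,
$$
where
$$
\xi^2=\sum_{m\ge0}2^{-m}R_{k(m)}|\gamma_m|^2,\qquad
\xi_{k,n}^2=\frac1{P_k}\sum_{i=P_k}^{3P_k-1}|\gamma_{n+i}|^2\,w_k(y_k(n+i)-i)^2.
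$$
The bound on $R_k$ gives $\E\,\xi^2\le4$. By (c), outside an event of probability at most $6/P_k$ we have $y_k(n+i)-i=y_k(n)$ for all $0\le i<3P_k$. Lemma~\ref{weights}(i) gives $\E\,w_k(y_k(n))^{r_k}\le1$ and $w_k^{r_k}\le P_k$. Integrating first in the Gaussian variables, with Jensen's inequality, we obtain
$$
\E\,\xi_{k,n}^{r_k}\le2\,\E\max_iw_k(y_k(n+i)-i)^{r_k}\le14.
$$
Fix $0<r<1$. We have $r_k\ge r$ for all but finitely many $k$, and each $w_k$ is bounded. So $\sup_{k,n}\E\,\xi_{k,n}^r<\infty$, and
$$
\E\|x\|^r\le\E\,\xi^r+\sum_{k,n}2^{-r(k+n)}\,\E\,\xi_{k,n}^r<\infty.
$$

Now let $x^{(l)}$, $l\in\N$, be built from independent copies of $(y(m),\gamma_m)_{m\ge0}$. The series
$$
\tilde x=\sum_{l\ge1}2^{-l}x^{(l)}
$$
converges almost surely in $H$. Its law $\mu_\theta$ is $T_\theta$-invariant and has finite moments of all orders $r<1$. The vector $T_\theta^n\tilde x$ depends only on the values of the underlying processes at times $m\ge n$. A countable independent family of processes with trivial tails has trivial tail, so $\mu_\theta$ is exact.

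It remains to check the support. Almost surely, every vertex $(m,a)$ is selected by at least one copy of the clocks. Conditionally on all the clocks, the coordinates of $\tilde x$ are then independent non-degenerate Gaussian variables. Let $f\in H$ have finite support and let $\varepsilon>0$. For a large enough finite set $F\subset V_\theta$ containing the support of $f$, the events $\|\one_{V_\theta\setminus F}\,\tilde x\|<\varepsilon$ and $\|\one_F\,\tilde x-f\|<\varepsilon$ have positive conditional probability and are conditionally independent. Thus $\mu_\theta$ has full support, and (i) is proved.

\step{4.-Estimates for an arbitrary equivariant map.}

Let $(Z,\zeta,\tau)$ be a system, and let $\Phi:Z\to H$ be equivariant for $T_\theta$. We discard an invariant null set so that $\Phi\circ\tau=T_\theta\Phi$ everywhere. For $a\in A_k$, the number
$$
\lambda(z,a)=\Phi(\tau^{-m}z)(m,a)
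$$
is the same for all $m$ with $k(m)=k$, and
\begin{equation}\label{add}
\lambda(z,a)=\sum_{a'\in A_{k+1},\ a'\ \mathrm{extends}\ a}\lambda(z,a').
\end{equation}
Both facts follow from equivariance.

Let $G_k$ be the set of those $z$ such that $\|\Phi(\tau^nz)\|>2^k$ for at most $P_k/2$ integers $n\in[-3P_k,0[$. By Birkhoff's theorem, for almost every $z$ there is $C$ such that the negative integers $n$ with $\|\Phi(\tau^nz)\|>C$ have density less than $1/6$. So almost every $z$ belongs to $G_k$ for all large $k$. For $y\in Y_k$ we put
$$
F_k(z,y)=\one_{G_k}(z)\max\{|\lambda(z,a)|\ ;\ a\in A_k\mbox{ ends with }y\},
$$
with $\max\emptyset=0$, and
$$
M_k(z,y)=\Big(\frac1{P_k}\sum_{t=0}^{P_k-1}F_k(\tau^tz,y+t)^2\Big)^{1/2}.
$$
We claim that
\begin{equation}\label{key}
\sum_{y\in Y_k}M_k(z,y)^{q_k}\le b_k\qquad(z\in Z).
\end{equation}
We may suppose that $\tau^tz\in G_k$ for some $0\le t<P_k$, since otherwise the sum is zero. Then $\|\Phi(\tau^nz)\|\le2^k$ for at least $P_k/2$ integers $n\in[-2P_k,-P_k[$. Fix such an $n$ and fix $y\in Y_k$. For $0\le t<P_k$, the integer $m=t-n$ lies in $[P_k,3P_k[$. If $a\in A_k$ ends with $y+t$, then
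$$
\Phi(\tau^nz)(m,a)=\lambda(\tau^tz,a),\qquad \nu(m,a)\ge4^{-k}P_k^{-1}w_k(y+n)^2,
$$
by the term $i=m$ in \eqref{nu}. Summing over $t$, we get $2^{-k}M_k(z,y)w_k(y+n)\le2^k$. Now Lemma~\ref{weights}(ii), applied to $4^{-k}M_k(z,\cdot)$, gives \eqref{key}.

Let $\Phi'$ be an equivariant map for $T_{\theta'}$ on the same system; primes will denote the objects attached to it. Let $C_k\subset Y_k\times Y_k$ be the set of pairs with different speeds and equal readings. Writing $q=q_k$, we have for every $c$
\begin{align}
\int\sum_yF_k(z,y)^q\,d\zeta&\le b_k,\label{I1}\\
\int\sum_{g_k(y)=c}F_k(z,y)^q\,d\zeta&\le b_k(3/p_k)^{1-q},\label{I2}\\
\int\sum_{(y,y')\in C_k}F_k(z,y)^qF'_k(z,y')^q\,d\zeta&\le b_k^2(3/p_k)^{1-q}.\label{I3}
\end{align}
Indeed, $\zeta$ is invariant and translations permute $Y_k$, so the integral in \eqref{I3} equals
$$
\int\sum_{y,y'}\frac1{P_k}\sum_{t=0}^{P_k-1}F_k(\tau^tz,y+t)^q\,F'_k(\tau^tz,y'+t)^q\,\one_{C_k}(y+t,y'+t)\,d\zeta.
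$$
By \eqref{count} and H\"older's inequality with exponents $2/q$, $2/q$ and $1/(1-q)$, the average in $t$ is at most $M_k(z,y)^qM'_k(z,y')^q(3/p_k)^{1-q}$. So \eqref{I3} follows from \eqref{key}. The same argument, with a single sum and with $F'_k$ replaced by $1$, gives \eqref{I1} and \eqref{I2}.

\step{5.-Propagation of agreement.}

Suppose that $\Phi$ is non-zero. Then the set $W$ of those $z$ with $\lambda(z,a)\ne0$ for some chain $a$ has positive measure. For $z\in W$ we take the first such chain, in a fixed enumeration of all chains. We extend it one term at a time, always choosing the first extension that maximizes $|\lambda(z,\cdot)|$. This gives measurable maps $\eta_k:W\to Y_k$, $k\in\N$, such that each $(\eta_1(z),\dots,\eta_k(z))$ is a chain. By \eqref{add},
$$
m_k(z):=|\lambda(z,(\eta_1(z),\dots,\eta_k(z)))|
$$
is positive for all large $k$.

By \eqref{I1} and the Borel--Cantelli lemma, for almost every $z\in W$ and all large $k$ we have $z\in G_k$ and $\sum_yF_k(z,y)^{q_k}\le2^kb_k$. Different extensions of a chain have different last terms, so \eqref{add} yields
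$$
m_{k-1}(z)\le m_k(z)^{1-q_k}\sum_yF_k(z,y)^{q_k}\le2^kb_k\,m_k(z)^{1/(k+2)}.
$$
Consequently
$$
\frac{\log(1/m_k(z))}{(k+2)!}\le\frac{\log(1/m_{k-1}(z))}{(k+1)!}+\log(2^kb_k)
$$
for all large $k$. The left-hand side is therefore at most $C(z)+\sum_{j\le k}\log(2^jb_j)$, where $C(z)$ does not depend on $k$. This means that $m_k(z)\ge\delta_k$ for all large $k$. Hence the sets
$$
W_K=\{z\in W\ ;\ F_k(z,\eta_k(z))\ge\delta_k\mbox{ for all }k\ge K\}
$$
increase to $W$ up to a null set. In particular,
\begin{equation}\label{large}
\zeta(W_K)\ge2^{3-K}\quad\mbox{for all large }K.
\end{equation}

Let $h_k=g_k\circ\eta_k$. By \eqref{I2} and \eqref{pk},
\begin{equation}\label{spread}
\zeta(W_K\cap\{h_k=c\})\le2^{-k}\qquad(k\ge K,\ 1\le c\le p_k).
\end{equation}
Suppose that $\Phi'$ is also non-zero, and let $k\ge K$. By \eqref{I3} and \eqref{pk}, the set of $z\in W_K\cap W'_K$ with $(\eta_k(z),\eta'_k(z))\in C_k$ has measure at most $2^{-k}$. At the other points of $W_K\cap W'_K$, equal readings at level $k$ force equal speeds. These speeds are $2h_{k+1}(z)-\theta_k$ and $2h'_{k+1}(z)-\theta'_k$, so their equality means that $\theta_k=\theta'_k$ and $h_{k+1}(z)=h'_{k+1}(z)$. By induction we obtain the following statement.

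\begin{itemize}
\item[$(*)$] Outside a set of measure at most $2^{1-K}$, if $z\in W_K\cap W'_K$ and $h_K(z)=h'_K(z)$, then $h_k(z)=h'_k(z)$ and $\theta_k=\theta'_k$ for all $k\ge K$.
\end{itemize}

\step{6.-The absence of models.}

We prove (ii). Suppose that $(Z,\zeta,\tau)$ is a Gaussian system and that $\Phi$ is non-zero. For $0<\rho\le1$, the map
$$
\pi_\rho(z,z')=\rho z+\sqrt{1-\rho^2}\,z'
$$
is a factor map from $(Z\times Z,\zeta\otimes\zeta,\tau\times\tau)$ onto $(Z,\zeta,\tau)$. For a measurable set $E\subset Z$ we put $\Gamma_\rho(E)=(\zeta\otimes\zeta)(\pi_1^{-1}E\cap\pi_\rho^{-1}E)$. Then $\Gamma_\rho(E)=\|U_{\sqrt\rho}\one_E\|_2^2$, where $U_\rho f(z)=\int f(\pi_\rho(z,z'))\,d\zeta(z')$ is the Ornstein--Uhlenbeck semigroup. This semigroup is strongly continuous on $L^2(\zeta)$, and Nelson's theorem states that $\|U_{\sqrt\rho}f\|_2\le\|f\|_{1+\rho}$; see \cite{Ne} and \cite[Chapters 4 and 5]{Ja}. Thus
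$$
\lim_{\rho\to1}\Gamma_\rho(E)=\zeta(E),\qquad\Gamma_\rho(E)\le\zeta(E)^{2/(1+\rho)}.
$$
Fix $K$ as in \eqref{large}, and for $k\ge K$ let
$$
\beta_k=\sum_c\Gamma_\rho(W_K\cap\{h_k=c\}).
$$
We choose $\rho<1$ such that $\beta_K\ge2^{2-K}$. The objects attached in Steps 4 and 5 to the equivariant maps $\Phi\circ\pi_1$ and $\Phi\circ\pi_\rho$ are the pullbacks of those attached to $\Phi$. Applying $(*)$ to these two maps, we get $\beta_k\ge2^{1-K}$ for all $k\ge K$. But \eqref{spread} gives
$$
\beta_k\le\sum_c\zeta(W_K\cap\{h_k=c\})^{2/(1+\rho)}\le2^{-k(1-\rho)/(1+\rho)}\longrightarrow0,
$$
a contradiction.

Finally we prove (iii). Suppose that a system $(Z,\zeta,\tau)$ has non-zero equivariant maps for uncountably many $T_\theta$. Uncountably many of them satisfy \eqref{large} with the same $K$. To each we attach the integer-valued function which equals $h_K$ on $W_K$ and $0$ elsewhere. As $L^1(\zeta)$ is separable, there are uncountably many parameters whose functions are at mutual distance less than $2^{1-K}$. Among these we can find $\theta$ and $\theta'$ with $\theta_k\ne\theta'_k$ for some $k\ge K$. Then
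$$
\zeta(W_K\cap W'_K\cap\{h_K=h'_K\})\ge2^{3-K}-2^{1-K}>2^{1-K},
$$
which contradicts $(*)$.
\end{proof}

All the spaces $\ell^2(V_\theta,\nu_\theta)$ are isometric to $\ell^2$, so we have the following consequence.

\begin{corollary}
Given countably many systems, there is an operator on $\ell^2$ which has an exact invariant measure with full support, and for which none of these systems admits a non-zero equivariant map. Moreover, its only Bernoulli invariant measure is the Dirac measure at $0$.
\end{corollary}

\begin{remark}
Part (iii) of Theorem~\ref{main} cannot be improved. Any countably many of the operators $T_\theta$ have a common model, namely the product of the natural extensions of their exact measures.

By part (ii), $T_\theta$ has no non-trivial invariant centred Gaussian measure, since the natural extension of such a measure is a Gaussian system. It has no unimodular eigenvalue either, because an eigenvector multiplied by a standard Gaussian scalar would give such a measure.
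\end{remark}

\section{Integrable measures and entropy}

We now show that the moments in Theorem~\ref{main} are the best possible. We use two classical results, both of which can be found in \cite{Gl}. By Ornstein's factor theorem \cite{Or70}, a factor of a Bernoulli shift is isomorphic to a Bernoulli shift. By Sinai's theorem, an ergodic system has every Bernoulli shift of smaller entropy as a factor.

An equivariant map defined on a Bernoulli shift will be called a \emph{Bernoulli map}, and its \emph{entropy} will be the entropy of that shift.

\begin{lemma}\label{amplify}
Let $T$ be an operator on a separable Banach space $X$. Suppose that the supports of the laws of the integrable Bernoulli maps of mean zero span a dense subspace of $X$. Then there are integrable Bernoulli maps of arbitrarily small entropy whose laws have full support.
\end{lemma}

\begin{proof}
Let $X_1$ be the set of those $x\in X$ such that, for every $\varepsilon>0$, there is a Bernoulli map $\Psi$ of entropy less than $\varepsilon$ with
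$$
\E\|\Psi\|<\varepsilon\quad\mbox{and}\quad\PP(\|\Psi-x\|<\varepsilon)>0.
$$
Taking scalar multiples and independent sums, we see that $X_1$ is a closed subspace. We first show that $X_1=X$.

Let $x$ be in the support of the law of an integrable Bernoulli map $\Phi$ of mean zero. We may assume that $\Phi$ is a function of independent variables $(U_n)_{n\in\Z}$, uniform in $[0,1]$. Given $\varepsilon>0$, let $\beta=\PP(\|\Phi-x\|<\varepsilon/2)>0$, and take $0<\eta<\varepsilon\beta/4$. For $R\in\N$, let $Q_n$ record the first $R$ binary digits of $U_{n-R},\dots,U_{n+R}$. We choose $R$ such that $\Phi_R=\E(\Phi\mid Q_0)$ satisfies $\E\|\Phi-\Phi_R\|<\eta$.

Mark each integer with probability $t>0$, independently of everything else. Put $Q'_n=Q_n$ if $n$ is marked, and let $Q'_n$ be a blank symbol otherwise. The process $Q'=(Q'_n)_n$ is a factor of a Bernoulli shift. So $\Psi=\E(\Phi\mid Q')$ is a Bernoulli map. Its entropy is at most that of the variable $Q'_0$, which tends to $0$ with $t$.

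If no integer in $[-2R,2R]$ is marked, then $Q'$ does not involve $U_{-R},\dots,U_R$. On this event $\E(\Phi_R\mid Q')=\E\Phi_R=0$. Hence
$$
\E\|\Psi\|\le\eta+(4R+1)\,t\,\E\|\Phi\|<\varepsilon
$$
for small $t$. Let $A$ be the event that $0$ is marked. Both $\one_A$ and $\one_A\Phi_R$ are functions of $Q'$, and $A$ is independent of $(U_n)_n$. Therefore $\E(\one_A\|\Psi-\Phi\|)\le2t\eta$, and
$$
\PP(\|\Psi-x\|<\varepsilon)\ge t\beta-4t\eta/\varepsilon>0.
$$
Thus $x\in X_1$, and so $X_1=X$.

Now let $h>0$, and let $(x_j)_j$ be a sequence which takes each value in a countable dense subset of $X$ infinitely often. We choose inductively independent Bernoulli maps $\Psi_j$ of entropy less than $2^{-j}h$ such that
$$
\E\|\Psi_j\|<4^{-j},\qquad\PP(\|\Psi_j-(x_j-s_j)\|<2^{-j})>0,
$$
where $s_j$ is a point in the support of the law of $\sum_{i<j}\Psi_i$. The sum $\sum_i\Psi_i$ is an integrable Bernoulli map of entropy less than $h$, defined on the product of the shifts. By Markov's inequality, $\|\sum_{i>j}\Psi_i\|<2^{-j}$ with positive probability. By independence, $\sum_i\Psi_i$ lies within $3\cdot2^{-j}$ of $x_j$ with positive probability, so its law has full support.
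\end{proof}

\begin{theorem}\label{integrable}
For an ergodic system $(Z,\zeta,\tau)$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] it has positive entropy;
\item[(ii)] it is a model for every operator on a separable Banach space that has an integrable Kolmogorov measure with full support;
\item[(iii)] it admits a non-zero equivariant map for every invertible operator on a non-zero closed subspace of $\ell^1$ that has an integrable Bernoulli measure with full support.
\end{itemize}
\end{theorem}

\begin{proof}
It is clear that (ii) implies (iii). In Step 1 we prove that (i) implies (ii). The ergodic fact behind it is that every non-constant integrable function on a Kolmogorov system correlates with a Bernoulli shift in some joining. A closely related result appears in \cite{Univ}, where Kolmogorov systems are characterized as the Markov quasi-images of a Bernoulli shift. In Steps 2 and 3 we show that (iii) fails when the entropy is zero.

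\step{1.-From Kolmogorov measures to Bernoulli maps.}

Let $\mu$ be an integrable Kolmogorov measure with full support for an operator $T$ on $X$. Let $(\Omega,\PP,\sigma)$ be its natural extension, with projection $\Phi_0:\Omega\to X$ and Kolmogorov filtration $\mathfrak F_n=\sigma^n\mathfrak F$. Fix a non-zero continuous real-linear functional $\varphi$ on $X$. The function $\varphi\Phi_0$ is not constant, since $\mu$ has full support. The martingale $\E(\varphi\Phi_0\mid\mathfrak F_n)$ tends to $\varphi\Phi_0$ as $n\to\infty$, and to a constant as $n\to-\infty$. After renumbering, we may thus assume that $f=\E(\varphi\Phi_0\mid\mathfrak F_0)$ is not $\mathfrak F_{-1}$-measurable.

We take the product of $\Omega$ with a Bernoulli shift, keeping the name $\sigma$, so as to have independent uniform variables $V_n=V_0\circ\sigma^{-n}$ in $[0,1]$. Let $\kappa$ be the conditional law of $f$ given $\mathfrak F_{-1}$, and put
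$$
U=\kappa(]-\infty,f[)+V_0\,\kappa(\{f\}).
$$
This variable is uniform and independent of $\mathfrak F_{-1}$ and $(V_n)_{n<0}$ taken together. It is measurable with respect to $\mathfrak F_0$ and $V_0$. Hence the variables $U\circ\sigma^n$, $n\in\Z$, are independent. Moreover, $f$ is the value at $U$ of the quantile function of $\kappa$. That function is non-decreasing, and with positive probability it is not constant. So
$$
\E\big(\varphi\Phi_0\cdot(U-\tfrac12)\big)=\E\big(f\cdot(U-\tfrac12)\big)>0.
$$
Since $T$ fixes $\E\Phi_0$, the map
$$
\Phi=\E\big(\Phi_0-\E\Phi_0\mid(U\circ\sigma^n)_{n\in\Z}\big)
$$
is an integrable Bernoulli map of mean zero. The last inequality shows that $\varphi\Phi\ne0$. By the Hahn--Banach theorem the hypothesis of Lemma~\ref{amplify} holds. That lemma and Sinai's theorem show that (i) implies (ii).

\step{2.-The operator attached to a system of zero entropy.}

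Suppose that $(Z,\zeta,\tau)$ has zero entropy. Let $(\mathcal P_k)_k$ be an increasing sequence of finite partitions which generates its $\sigma$-algebra. The \emph{$\mathcal P_k$-name of length $L$} of $z$ is the list of the atoms containing $z,\tau z,\dots,\tau^{L-1}z$.

From now on $\Omega=\{-1,1\}^\Z$, with the shift $\sigma$ and the uniform product measure $\PP$. We identify words with the corresponding cylinders. We will choose integers $L_k$ and sets $D_k\subset\Omega_k:=\{-1,1\}^{[0,L_k[}$ with $\PP(D_k)\le2^{-k}$, starting from $L_1=1$ and $D_1=\emptyset$.

Let $\varepsilon_k=2^{-2\cdot4^{k+1}}$. A \emph{$k$-test} is a measurable map $z\mapsto E(z)\subset\Omega_k$ such that $\PP(E(z))\le\varepsilon_k$ for all $z$. It is \emph{simple} if $E(z)$ depends only on the $\mathcal P_k$-name of length $L_k$ of $z$. Once $L_k$ is fixed, the number $n_k$ of simple $k$-tests is finite.

We will take $L_{k+1}=rL_k$ with $r\ge2$. For a $k$-test $E$, let $E^+(z)$ be the set of the concatenations $w_0\cdots w_{r-1}$ of words in $\Omega_k$ such that $w_j\in E(\tau^{jL_k}z)$ for at least $4^{-k-1}r$ values of $j$. Then
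$$
\PP(E^+(z))\le2^r\varepsilon_k^{4^{-k-1}r}=2^{-r}.
$$
Since the entropy is zero, the Shannon--McMillan theorem gives, for all large $r$, a set $Z_k$ with $\zeta(Z_k)\ge1-2^{-k}$ whose points have at most $2^{r/2}$ different $\mathcal P_k$-names of length $rL_k$. We fix such an $r$ which also satisfies
$$
2^{-r}\le\varepsilon_{k+1},\qquad rL_k\ge16^{k+1}/\varepsilon_{k+1},\qquad n_k2^{-r/2}\le2^{-k-1}.
$$
In particular $E^+$ is always a $(k+1)$-test. We define $D_{k+1}$ as the union of the sets $E^+(z)$ over all simple $k$-tests $E$ and all $z\in Z_k$. There are at most $n_k2^{r/2}$ such sets, so $\PP(D_{k+1})\le2^{-k-1}$.

Let $\Lambda$ be a finitely additive scalar function on the algebra generated by the cylinders of $\Omega$. We write $\Lambda(f)$ for the integral of a function $f$ of finitely many coordinates. For a finite interval $I$ and a set $E\subset\Omega_k$ we put
$$
\|\Lambda\|_I=\sum_{w\in\{-1,1\}^I}|\Lambda(w)|,\qquad|\Lambda|_k(E)=\sum_{w\in E}|\Lambda(w)|.
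$$
Note that $\|\Lambda\|_I$ increases with $I$. We define $T\Lambda=\Lambda\circ\sigma^{-1}$ and
$$
\|\Lambda\|=\sum_{n\in\Z}2^{-|n|}\sum_{k\ge1}\Big(2^{-k}\|T^n\Lambda\|_{[-L_k,L_k]}+|T^n\Lambda|_k(D_k)\Big).
$$
The set functions of finite norm form a space isometric to a closed subspace of $\ell^1$. On it, $T$ and $T^{-1}$ have norm at most $2$.

The Dirac measures satisfy $\E\|\delta_\omega\|\le6$. So $(\omega,\omega')\mapsto\delta_\omega-\delta_{\omega'}$ is a non-zero integrable Bernoulli map of mean zero. Let $X$ be the closed linear span of the support of its law. Then $T$ restricts to an invertible operator on $X$, and $\Lambda(\Omega)=0$ for all $\Lambda\in X$. By Lemma~\ref{amplify}, this operator has an integrable Bernoulli measure with full support.

\step{3.-The equivariant maps on $Z$ vanish.}

Suppose that $z\mapsto\Lambda_z\in X$ is equivariant and non-zero. Since $\Lambda_z(\Omega)=0$, there is a non-empty product $\chi$ of distinct coordinates such that $\Lambda_z(\chi)\ne0$ on a set of positive measure. By equivariance we may take these coordinates in an interval $[0,l]$. After multiplying the map by a scalar, the set $A=\{z\ ;\ \operatorname{Re}\Lambda_z(\chi)>1\}$ has measure $2c>0$.

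We now make three choices in turn, each with an exceptional set of measure less than $1/6$. First we take $C$ such that $\|\Lambda_z\|\le C$. Next, by the ergodic theorem, we take $K\ge2$ such that $2^{-K}C\le c/4$ and
$$
\frac1{L_K}\,|\{0\le n<L_K-l\ ;\ \tau^nz\in A\}|\ge\frac{3c}2.
$$
Finally we take $i$ and a union $A'$ of atoms of $\mathcal P_i$ such that $\one_{A'}(\tau^nz)=\one_A(\tau^nz)$ for $0\le n<L_K$. Let $G$ be the set where the three properties hold, so that $\zeta(G)\ge1/2$.

Consider the function on $\Omega_K$ given by
$$
f_z=\frac1{L_K}\sum_{0\le n<L_K-l}\one_{A'}(\tau^nz)\,\chi\circ\sigma^n,
$$
and let $E_K(z)=\{|f_z|>4^{-K}\}$. The functions $\chi\circ\sigma^n$ are orthonormal, so $\PP(E_K(z))\le16^K/L_K\le\varepsilon_K$. Thus $E_K$ is a $K$-test. For $k\ge K$ we put
$$
E_{k+1}=E_k^+,\qquad\psi_k(z)=|\Lambda_z|_k(E_k(z)).
$$
The test $E_k$ depends only on the $\mathcal P_i$-name of length $L_k$, so it is simple for $k\ge\max(i,K)$. Almost every $z$ belongs to $Z_k$ for all large $k$, and then $E_{k+1}(z)\subset D_{k+1}$. As $\|\Lambda_z\|<\infty$, we conclude that
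\begin{equation}\label{zero}
\psi_k\longrightarrow0\quad\mbox{almost everywhere}.
\end{equation}

On the other hand, $|f_z|\le1$, and so for $z\in G$ we have
$$
\psi_K(z)\ge|\Lambda_z(f_z)|-4^{-K}\|\Lambda_z\|_{[0,L_K[}\ge\frac{3c}2-2^{-K}C\ge c.
$$
With $r=L_{k+1}/L_k$, equivariance and additivity give
$$
\psi_k(\tau^{jL_k}z)\le\sum_{w\in\Omega_{k+1},\ w_j\in E_k(\tau^{jL_k}z)}|\Lambda_z(w)|\qquad(0\le j<r).
$$
Averaging in $j$ and separating the words that lie in $E_{k+1}(z)$, we obtain
\begin{equation}\label{rec}
\frac1r\sum_{j=0}^{r-1}\psi_k(\tau^{jL_k}z)\le\psi_{k+1}(z)+4^{-k-1}\|\Lambda_z\|_{[0,L_{k+1}[}.
\end{equation}
Let $\rho_k(z)$ be the proportion of the multiples $t$ of $L_K$ in $[0,L_k[$ for which $\tau^tz\in G$. We claim that
$$
\psi_k(z)\ge c\,\rho_k(z)-C\sum_{K<j\le k}2^{-j}\qquad(k\ge K).
$$
This has been shown for $k=K$. Assume it for $k$. If $\rho_{k+1}(z)=0$ there is nothing to prove. Otherwise $\tau^tz\in G$ for some $0\le t<L_{k+1}$, so that
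$$
\|\Lambda_z\|_{[0,L_{k+1}[}\le\|\Lambda_{\tau^tz}\|_{[-L_{k+1},L_{k+1}]}\le2^{k+1}C,
$$
and \eqref{rec} gives the claim for $k+1$. Since $\rho_k\le1$, it follows that
$$
\int\min(\psi_k,c)\,d\zeta\ge c\,\zeta(G)-2^{-K}C\ge c/4\qquad(k\ge K).
$$
By dominated convergence, this contradicts \eqref{zero}.
\end{proof}

Taking a Bernoulli shift in Theorem~\ref{integrable}, and comparing with Theorem~\ref{main}, we find the exact threshold.

\begin{corollary}
Let $r>0$, and consider the following statement: every operator on a separable Banach space with a Kolmogorov measure of full support and finite moment of order $r$ has a Bernoulli measure of full support. This is true for $r\ge1$. It is false for every $r<1$, even for exact measures on Hilbert space.
\end{corollary}

Taking instead a system of zero entropy, we separate the Bernoulli property from universality.

\begin{example}
Given an irrational rotation, there is an invertible operator on a closed subspace of $\ell^1$ which has a non-trivial Bernoulli measure with full support, and whose only invariant measure that is a factor of the rotation is the Dirac measure at $0$. In particular, it is not universal in the sense of Glasner and Weiss.
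\end{example}

\end{document}
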